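\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,paralist,a4}
\usepackage[T1]{fontenc}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the Kerz--Schmidt theorem on tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
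{\em Abstract:} Kerz and Schmidt proved that tameness of an \'etale covering of a regular scheme can be tested equally well on curves, on divisors or on Parshin chains. We give a short proof of their theorem, over the same excellent base schemes, which makes no use of the resolution of surface singularities.
\end{quote}

\section{Introduction}

An \'etale covering of a regular curve is tame if it is tamely ramified at the points which have to be added to make the curve proper. A regular scheme $X$ of higher dimension has no distinguished compactification. Nor is it known to have one whose boundary is a normal crossing divisor (NCD), as the classical definition of \cite{SGA1} requires. One can instead test an \'etale covering $Y\to X$ in any of the following ways (see Section~\ref{sec-tame} for precise definitions):

\medskip
\begin{compactdesc}
\item[curve-tameness:] after pull-back to all regular curves;
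\item[divisor-tameness:] at the boundary divisors of all normal compactifications;
\item[chain-tameness:] at the Parshin chains of one normal compactification;
\item[valuation-tameness:] at all valuations of the function field.
\end{compactdesc}

\medskip\noindent
The first test goes back to Wiesend \cite{Wi} and the third to Schmidt \cite{Sc1}. We work with separated schemes of finite type over an integral, separated, pure-dimensional and excellent base $S$. Our aim is a new proof of the main theorem of Kerz and Schmidt \cite[Theorems 1.1 and 4.4]{KS}.

\begin{theorem}[see Theorem~\ref{main}]\label{intro}
For an \'etale covering $Y\to X$ of regular schemes, the first three tests give the same answer. So does the fourth, provided that all fields between $k(X)$ and the Galois closure of $k(Y)|k(X)$ have regular proper models. If $X$ is the complement of a NCD in a regular proper scheme, all four agree with tame ramification along that divisor.
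\end{theorem}

The difficulty lies in two steps: from a wild Parshin chain one has to produce a wild divisor, and from a wild divisor a wild curve. Both are carried out in \cite{KS} by means of Lipman's resolution of excellent surfaces and the embedded resolution of curves on them. The first step (Lemmas~3.5 and~3.6 there) also needs purity of the branch locus and Abhyankar's lemma. The second (Key Lemma~2.4 there) resolves the coefficients of a minimal polynomial and estimates their values on a curve, in three separate cases.

For quasi-projective varieties over an algebraically closed field, Esnault, Kindler and Srinivas \cite{EKS} obtain the second step from a Bertini theorem for unibranch curves. The hypothesis on regular models has been removed by Schmidt \cite{Sc2} over a field, using inseparable local uniformization, and by H\"ubner and Temkin \cite{HT} in mixed characteristic as well, using adic curves. These two papers rely on \cite{KS} for the passage from divisors to curves.

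\medskip
We deduce both steps from one elementary lemma. We work on the covering instead of the base, where wild ramification means that an automorphism $\sigma$ of order $p$ fixes a valuation of residue characteristic~$p$ together with its residue field. For a composite of two divisorial valuations with this property, we write down a $\sigma$-stable regular local ring with parameters $a,b$ such that $\sigma$ fixes $a$ and acts trivially on the tangent space. The blow-up of the closed point then gives a wild divisor, and the invariant equation
\[
a=\bigl(b\cdot\sigma b\cdots\sigma^{p-1}b\bigr)^n
\]
gives a wild curve. Purity and Abhyankar's lemma are needed only for the second and the third assertion of Theorem~\ref{intro}, respectively.

Several ideas are borrowed. The reduction to local dimension two is due to Wiesend \cite{Wi}, and curves of the shape $\pi=t^N$ are used in \cite{KS}, on the base of the covering. Our regular ring comes from an equivariant form of the device which reduces local uniformization to rank one, see Novacoski and Spivakovsky \cite{NS}. Invariant parameters and norms of parameters are familiar from the study of wild quotient singularities \cite{We,LS}. Apart from the two steps above, the proof of Theorem~\ref{main} follows the plan of \cite{KS}, but no result of that paper is used.

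\medskip
The last section is a complement which is not needed for Theorem~\ref{intro}. It combines our method with de Jong's alterations and a fixed point argument of Koll\'ar and Szab\'o to give a quick proof of the following unconditional statement; compare \cite{Sc2,HT}.

\begin{theorem}[see Theorem~\ref{uncond}]
The hypothesis on regular proper models in Theorem~\ref{intro} can be dropped if $S$ is of finite type over an excellent scheme of dimension at most two.
\end{theorem}

\section{The Main Lemma}

We write $\cO_w$, $\m_w$ and $Fw$ for the ring, the maximal ideal and the residue field of a valuation $w$ on a field $F$. If $u$ is a valuation on $Fw$, the composite $w\circ u$ is the valuation on $F$ whose ring is the preimage of $\cO_u$ in $\cO_w$. Fix a prime number $p$.

\begin{definition}
Let $\sigma$ be an automorphism of $F$, possibly the identity. A local subring $B\subset F$ is {\em $\sigma$-inertial} if $\sigma B=B$, the residue field of $B$ has characteristic $p$, and $\sigma$ acts trivially on this residue field. A valuation is $\sigma$-inertial if its ring is.
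\end{definition}

\begin{remark}\label{composite}
If $\cO_w$ is $\sigma$-stable and $u$ is $\sigma$-inertial for the induced action on $Fw$, then $w\circ u$ is $\sigma$-inertial. The converse holds when $w$ has rank one, since $\cO_w$ is then the localization of $\cO_{w\circ u}$ at its only prime of height one.
\end{remark}

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $F$ be a field over a noetherian ring $R$ and let $\sigma$ be an $R$-automorphism of $F$ with $\sigma^p=1$. Let $w$ on $F$ and $u$ on $Fw$ be discrete valuations of rank one whose rings are essentially of finite type over $R$, and suppose that $w\circ u$ is $\sigma$-inertial. Then $F$ is the fraction field of a $\sigma$-inertial regular local ring $(B,\m)$ of dimension two, essentially of finite type over $R$, such that

\smallskip
\begin{compactitem}
\item[\rm (a)] $\sigma$ acts trivially on $\m/\m^2$;
\item[\rm (b)] $B$ has infinitely many $\sigma$-stable primes $\q$ for which $B/\q$ is a discrete valuation ring.
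\end{compactitem}
\end{lemma}

\begin{proof}
Let $V$ be the ring of $w\circ u$ and put $Nh=h\cdot\sigma h\cdots\sigma^{p-1}h$. For $h\in F^\times$ the element $c=\sigma h/h$ satisfies $Nc=1$. As $\m_V$ is $\sigma$-stable, it contains neither $c$ nor $c^{-1}$. So $c$ is a unit of $V$, and its residue satisfies $\bar c^{\,p}=1$ in characteristic $p$. Hence
\begin{equation}\label{one-unit}
\sigma h/h\in 1+\m_V\qquad\text{for all } h\in F^\times .
\end{equation}

{\em First step: the parameters.} Choose a uniformizer $x$ of $w$ and a lift $t\in\cO_w$ of a uniformizer of $u$. Being $\sigma$-stable, $w$ is the only extension of its restriction to $F^\sigma$. Its ramification index and residue degree over $F^\sigma$ therefore satisfy $ef=[F:F^\sigma]\in\{1,p\}$. If $e=1$ we can take $x\in F^\sigma$, and if $f=1$ we can take $t\in F^\sigma$. So we may assume that one of $x,t$ is invariant.

\smallskip
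{\em Second step: the ring.} We have $V[1/t]=\cO_w$ and $V/\m_w=\cO_u$. Thus every sufficiently large finitely generated $R$-subalgebra $A\subset V$ has the following properties, where $\p=A\cap\m_w$:
\[
x,\ t,\ \sigma x/x,\ \sigma t/t\in A,\qquad A_\p=\cO_w,\qquad \cO_u\text{ is a localization of }A/\p .
\]
Adjoining the conjugates of the generators, we make $A$ stable under $\sigma$. Since $\p$ is finitely generated and contained in $xA_\p$, there is an $s\in A\sm\p$ with $s\p\subset xA$. We replace $s$ by $Ns$, so that $\sigma s=s$, and put
\[
x'=x/s\in\m_w,\qquad A'=A[x']\subset V .
\]
The ring $A'$ is $\sigma$-stable because $\sigma x'/x'=\sigma x/x\in A$. From $A'=A+x'A'$ and $\p\subset x'A'\subset\m_w$ we get $A'/x'A'=A/\p$. Let $B$ be the localization of $A'$ at $A'\cap\m_V$. Then $B/x'B=\cO_u$, so the noetherian local domain $B$ is regular of dimension two with parameters $x',t$. It is $\sigma$-stable and dominated by $V$, hence $\sigma$-inertial. By \eqref{one-unit}, the elements $\sigma x'/x'$ and $\sigma t/t$ of $B$ lie in $1+\m$. This proves (a).

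\smallskip
{\em Third step: the curves.} Write $\{x',t\}=\{a,b\}$ with $\sigma a=a$. For $n\ge1$ the element
\[
g_n=a-(Nb)^n
\]
is invariant and congruent to $a$ modulo $\m^2$. It therefore generates a $\sigma$-stable prime $\q_n$ such that $B/\q_n$ is a discrete valuation ring. If $\q_n=\q_m$ with $n<m$, this prime contains $(Nb)^n(1-(Nb)^{m-n})$, hence $Nb$, hence both $b$ and $a$, which is impossible. This proves (b).
\end{proof}

\begin{remark}
For an example with $p=2$, let $F=\Q(x)$ and $\sigma x=-x$, with $w$ the $x$-adic and $u$ the $2$-adic valuation. We may take $B=\Z[x]_{(2,x)}$, $a=2$ and $b=x$. Although $w$ is tame over $\Q(x^2)$, the $\m$-adic valuation is wild, and so is the curve $B/\q_1=\Z_{(2)}[\sqrt{-2}]$ over its ring of invariants $\Z_{(2)}$.
\end{remark}

\section{Some facts on valuations}

This section fixes the notation and proves two classical facts which go back to Zariski and Abhyankar.

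Let $S$ be an integral, separated, excellent noetherian scheme which is {\em pure-dimensional}: its local rings at closed points all have dimension $\dim S$. Let $\Sch(S)$ consist of the separated $S$-schemes of finite type. For a field $F$ with a morphism $\Spec F\to S$ of image $s$, put
\[
\dim_S F=\operatorname{tr.deg}(F|k(s))+\dim\overline{\{s\}} .
\]
Under a field extension this number grows by the transcendence degree. We call $F$ a {\em function field} if it is finitely generated over $k(s)$. A {\em model} of $F$ is an integral $Z\in\Sch(S)$ with $k(Z)=F$, and a {\em local model} is a local ring of a model. By Nagata's compactification theorem \cite{Lue} and the finiteness of normalization, each normal model is open in a normal proper one.

As $S$ is catenary and pure-dimensional, $\dim\overline{\{s\}}=\dim S-\dim\cO_{S,s}$ for all $s\in S$. The dimension formula \cite[5.6.5]{EGA} therefore takes the form
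\begin{equation}\label{dimformula}
\dim_S k(z)+\dim\cO_{Z,z}=\dim_S k(Z)\qquad\text{for all } z\in Z .
\end{equation}

An {\em $S$-valuation} on $F$ is a valuation $v$ such that $\Spec F\to S$ extends to $\Spec\cO_v$. It has at most one center on a model $Z$, and exactly one if $Z$ is proper. By this uniqueness, if $\sigma$ acts on $Z$ and $v$ is $\sigma$-inertial with center $z$, then $\cO_{Z,z}$ is $\sigma$-inertial.

\begin{definition}
A valuation on a function field is {\em divisorial} if its ring is a local model of dimension one.
\end{definition}

Such a valuation is discrete of rank one, and its residue field is again a function field. Divisorial valuations exist as soon as $\dim_SF\ge1$. Indeed, the closed points $z$ of a normal proper model have $\dim_Sk(z)=0$, so by \eqref{dimformula} the model has a point of codimension one. If $(B,\m)$ is a regular local model of positive dimension, its $\m$-adic valuation is divisorial: it belongs to the exceptional divisor $\mathbb P(\m/\m^2)$ of the blow-up of $\m$.

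\begin{lemma}\label{dimdrop}
Let $F$ be a field over $S$ with $d=\dim_SF<\infty$ and let $v$ be a nontrivial $S$-valuation on $F$. Then $\dim_SFv\le d-1$. If $F$ is a function field, equality holds exactly when $v$ is divisorial.
\end{lemma}

\begin{proof}
The inequality can be checked on finitely generated subextensions, so let $F$ be a function field. Choose a normal affine model $\Spec A$ with $A\subset\cO_v$. The center $\p$ of $v$ is nonzero, so $\dim_Sk(\p)\le d-1$ by \eqref{dimformula}. By enlarging $A$ we can make $k(\p)$ contain any given finite subset of $Fv$, and the inequality follows. In case of equality we can arrange that $\dim_Sk(\p)=d-1$. Then $A_\p$ is a discrete valuation ring dominated by $\cO_v$, so $A_\p=\cO_v$. The converse is a case of \eqref{dimformula}.
\end{proof}

\begin{corollary}\label{divisorial}
Let $F$ be a function field and $d=\dim_SF$.

\smallskip
\begin{compactitem}
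\item[\rm (i)] A valuation on a finite extension of $F$ is divisorial if and only if its restriction to $F$ is.
\item[\rm (ii)] An $S$-valuation of rank $d$ on $F$ is a composite of $d$ divisorial valuations.
\end{compactitem}
\end{corollary}

\begin{proof}
In (i), restriction changes neither the dimension of the field nor that of the residue field. In (ii), write the valuation as $v_1\circ\dots\circ v_d$ with all $v_i$ nontrivial. Each $v_i$ lowers $\dim_S$ by at least one, and hence by exactly one, as dimensions are nonnegative. Now apply Lemma~\ref{dimdrop} to $v_1,\dots,v_d$ in turn.
\end{proof}

\begin{lemma}\label{boundary}
Let $X$ be a normal model and let $v$ be a divisorial valuation on $k(X)$ without center on $X$. Then $v$ belongs to a prime divisor in the boundary of some normal compactification of $X$.
\end{lemma}

\begin{proof}
Let $z\notin X$ be the center of $v$ on some compactification and let $(A,\m)$ be its local ring. Then $\cO_v$ is a localization of $A[a_1/b,\dots,a_r/b]$ for suitable $a_i,b\in A$. Put $I=(a_1,\dots,a_r,b)+\m^n$ with $n>v(b)$. This ideal extends to a coherent ideal sheaf which is trivial outside $\overline{\{z\}}$, so blowing it up does not change $X$. Since $b$ has the least value in $I$, the center of $v$ on the blow-up lies in the chart $A[I/b]$, and its local ring is $\cO_v$. The normalization of the blow-up is the required compactification.
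\end{proof}

\section{Curve-, Divisor-, Chain- and Valuation-Tameness}\label{sec-tame}

The two halves of the Main Lemma give the next two propositions. In both we apply it to divisorial valuations $w$ and $u$, with $\Spec R\subset S$ an affine neighbourhood of the center of $u$. The resulting ring $B$ is then a local model.

\begin{proposition}\label{up}
Let $\sigma$ be an $S$-automorphism of a function field $F$ with $\sigma^p=1$. If some composite of $n\ge1$ divisorial valuations on $F$ is $\sigma$-inertial, then $F$ has a $\sigma$-inertial divisorial valuation.
\end{proposition}

\begin{proof}
We argue by induction on $n$ and may assume $n>1$. Let $w$ be the first factor of the composite. By Remark~\ref{composite} and the induction hypothesis, $\cO_w$ is $\sigma$-stable and $Fw$ has a $\sigma$-inertial divisorial valuation $u$. Let $(B,\m)$ be the ring which Lemma~\ref{mainlemma} attaches to $w\circ u$. By (a), $\sigma$ acts trivially on $\mathbb P(\m/\m^2)$, so the $\m$-adic valuation is $\sigma$-inertial.
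\end{proof}

\begin{proposition}\label{down}
Let $\sigma$ be an $S$-automorphism of an integral scheme $Z\in\Sch(S)$ with $\sigma^p=1$. If $k(Z)$ has a $\sigma$-inertial divisorial valuation, then so does $k(z)$ for some $z\in Z$ with $\sigma z=z$ and $\dim_Sk(z)=1$.
\end{proposition}

\begin{proof}
We argue by induction on $d=\dim_Sk(Z)\ge 1$. For $d=1$ take the generic point. For $d>1$ let $w$ be the given valuation and choose any divisorial valuation $u$ on its residue field. Then $w\circ u$ is $\sigma$-inertial; let $B$ be as in Lemma~\ref{mainlemma}. Any two models of $k(Z)$ have a dense open subscheme in common, so $B_\q$ is a local ring of $Z$ for all but finitely many primes $\q\subset B$ of height one. Choose $\q$ as in (b) with $B_\q=\cO_{Z,z'}$. Then $\sigma z'=z'$, we have $\dim_Sk(z')=d-1$, and $B/\q$ is the ring of a $\sigma$-inertial divisorial valuation on $k(z')$. Apply the induction hypothesis to the closure of $z'$.
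\end{proof}

Let $L|K$ be a finite Galois extension with group $G$. A valuation $v$ on $K$ is {\em tame} in $L$ if the ramification groups of its extensions vanish, and {\em wild} otherwise. For a separable extension one uses the Galois closure. The ramification group is trivial in residue characteristic zero, and it is the Sylow $p$-subgroup of the inertia group in residue characteristic $p$, see \cite[VI, \S12]{ZS}. Therefore:
\begin{equation}\label{wild}
\text{$v$ is wild in $L$}\iff
\begin{array}{l}\text{an extension of $v$ to $L$ is $\sigma$-inertial}\\ \text{for some $\sigma\in G$ of prime order.}\end{array}
\end{equation}
Here and in the rest of this section, the prime $p$ in the definition of ``$\sigma$-inertial'' is the order of $\sigma$. If $Z$ is the normalization in $L$ of a normal model $Z_0$ of $K$, then $Z\to Z_0$ is \'etale exactly at the points with trivial inertia group \cite[V, \S2]{SGA1}. In particular, it is not \'etale at the center of a valuation as on the right of \eqref{wild}.

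A {\em curve} is an integral $C\in\Sch(S)$ with $\dim_Sk(C)=1$. A regular curve $C$ is open in a unique regular proper curve $P(C)$, whose closed points correspond to the divisorial valuations on $k(C)$. A valuation is {\em discrete of rank $d$} if its value group is $\Z^d$ with the lexicographic order; equivalently, it is a composite $v_1\circ\dots\circ v_d$ of discrete valuations of rank one. A {\em Parshin chain} on a model $Z$ with $d=\dim_Sk(Z)$ consists of points $P_0,\dots,P_d$ with $\dim_Sk(P_i)=i$, each a specialization of the next. It is {\em dominated} by $v_1\circ\dots\circ v_d$ if $P_{d-i}$ is the center of $v_1\circ\dots\circ v_i$ for all $i$.

\begin{definition}[\cite{KS}]
Let $Y\to X$ be an \'etale covering, that is, a finite \'etale morphism, of connected normal schemes in $\Sch(S)$, and put $d=\dim_Sk(X)$. It is {\em curve-tame} if its pull-back to each regular curve $C\to X$ is tame at all points of $P(C)\sm C$. Each of the other notions asks that certain $S$-valuations on $k(X)$ be tame in $k(Y)$:

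\smallskip
\begin{compactitem}
\item {\em valuation-tame:} all of them;
\item {\em divisor-tame:} those of the prime divisors in $\bar X\sm X$, for all normal compactifications $\bar X$;
\item {\em discrete-valuation-tame:} those which are discrete of rank $d$;
\item {\em chain-tame:} for a suitable normal compactification $\bar X$, those which are discrete of rank $d$ and dominate a Parshin chain on $\bar X$;
\item {\em weakly chain-tame:} the same, using only chains with $P_1,\dots,P_d\in X$.
\end{compactitem}

\smallskip\noindent
Disconnected schemes are treated one component at a time.
\end{definition}

\begin{lemma}\label{curvecrit}
An \'etale Galois covering $Y\to X$ with group $G$ fails to be curve-tame if and only if there exist $\sigma\in G$ of prime order, a point $y\in Y$ with $\sigma y=y$ and $\dim_Sk(y)=1$, and a $\sigma$-inertial divisorial valuation on $k(y)$.
\end{lemma}

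\begin{proof}
For $y\in Y$ over $x\in X$, the extension $k(y)|k(x)$ is Galois and its group is the stabilizer $G_y$. Given the data of the lemma, let $C$ be the normalization of $\overline{\{x\}}$. By \eqref{wild} and Corollary~\ref{divisorial}\,(i), the pull-back to $C$ is wild at a closed point of $P(C)$. This point lies outside $C$ because the covering is \'etale.

Conversely, let the pull-back to a regular curve $C\to X$ be wild. The function field of one of its components is a compositum $E=k(y)k(C)$ with $y\in Y$, and $\Gal(E|k(C))$ embeds into $G_y$ by restriction. By \eqref{wild}, some $S$-valuation on $E$ is $\sigma$-inertial for a $\sigma\in\Gal(E|k(C))$ of prime order. Its restriction to $k(y)$ is $\sigma$-inertial, and it is nontrivial since $\sigma$ acts nontrivially on $k(y)$. As $\dim_Sk(y)\le\dim_SE=1$, Lemma~\ref{dimdrop} shows that $\dim_Sk(y)=1$ and that the restriction is divisorial.
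\end{proof}

For conditions (vi) and (vii) below we need two classical theorems.

\smallskip
\begin{compactitem}
\item {\em Purity of the branch locus} \cite[X, 3.1]{SGA1}. Let $M'\to M$ be a finite surjective morphism of integral noetherian schemes, with $M$ regular and $M'$ normal. If it is \'etale at all generizations of $z\in M'$ of codimension at most one, then it is \'etale at $z$.
\item {\em Abhyankar's lemma} \cite[XIII, 5.2 and 5.3]{SGA1}. Let $f_1,\dots,f_r$ be part of a regular system of parameters of a strictly henselian regular local ring $A$. A connected \'etale covering of $\Spec A[1/(f_1\cdots f_r)]$ which is tame along each $f_i$ is dominated by the covering obtained by adjoining $n$-th roots of the $f_i$, for some $n$ invertible in $A$.
\end{compactitem}

\begin{theorem}[Kerz--Schmidt]\label{main}
Let $Y\to X$ be an \'etale covering of regular schemes in $\Sch(S)$. If it has one of the following properties, it has all of them:

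\smallskip
\begin{compactitem}
\item[\rm (i)] curve-tame;
\item[\rm (ii)] divisor-tame;
\item[\rm (iii)] discrete-valuation-tame;
\item[\rm (iv)] chain-tame;
\item[\rm (v)] weakly chain-tame.
\end{compactitem}

\smallskip\noindent
When all fields between $k(X)$ and the Galois closure of $k(Y)|k(X)$ have regular proper models, one can add to this list

\smallskip
\begin{compactitem}
\item[\rm (vi)] valuation-tame.
\end{compactitem}

\smallskip\noindent
When $X$ is the complement of a NCD $D$ in a regular proper scheme $\bar X\in\Sch(S)$, one can add, without any hypothesis on models, both {\rm (vi)} and

\smallskip
\begin{compactitem}
\item[\rm (vii)] tame at the generic points of $D$.
\end{compactitem}
\end{theorem}

\begin{proof}
We may assume that $X$ and $Y$ are connected. Passing to the Galois closure does not affect (ii)--(vii), by definition. It does not affect (i) either: the Galois closure is a component of a fibre power of $Y$ over $X$, and tame coverings of a curve are stable under fibre products, components and quotients. So let $Y\to X$ be Galois with group $G$, and put $K=k(X)$, $L=k(Y)$ and $d=\dim_SK$. Throughout, $\sigma$ denotes an element of $G$ of prime order $p$.

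\smallskip
(i)$\Rightarrow$(ii). If (ii) fails, then $L$ has a $\sigma$-inertial divisorial valuation for some $\sigma$, by \eqref{wild} and Corollary~\ref{divisorial}\,(i). Proposition~\ref{down} for $Z=Y$ and Lemma~\ref{curvecrit} show that (i) fails.

\smallskip
(ii)$\Rightarrow$(iii). We first note that (ii) implies, for every $\sigma$:
\[
\text{no composite of $n\ge1$ divisorial valuations on $L$ is $\sigma$-inertial.}\tag{$*$}
\]
Otherwise Proposition~\ref{up} gives a $\sigma$-inertial divisorial valuation on $L$. Its restriction to $K$ is divisorial and wild, so it has no center on $X$, and Lemma~\ref{boundary} contradicts (ii). Now a wild $S$-valuation of rank $d$ on $K$ is nontrivial and has a $\sigma$-inertial extension to $L$, which is again of rank $d$. This is excluded by $(*)$ and Corollary~\ref{divisorial}\,(ii).

\smallskip
(iii)$\Rightarrow$(iv)$\Rightarrow$(v) holds because $X$ has a normal compactification.

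\smallskip
(v)$\Rightarrow$(i). Suppose that (i) fails. Take $\sigma$, $y$ and a valuation $u$ on $k(y)$ as in Lemma~\ref{curvecrit}, and let $x\in X$ be the image of $y$. A regular system of parameters $t_1,\dots,t_{d-1}$ of $\cO_{X,x}$ is also one of $\cO_{Y,y}$, and it consists of invariant elements. So the $t_i$-adic valuation $w_i$ of $\cO_{Y,y}/(t_1,\dots,t_{i-1})$ is $\sigma$-stable, and $w_1\circ\dots\circ w_{d-1}\circ u$ is $\sigma$-inertial. Its restriction to $K$ is therefore wild. This restriction is $v=v_1\circ\dots\circ v_{d-1}\circ u|_{k(x)}$, where the $v_i$ are defined in the same way from $\cO_{X,x}$, so it is discrete of rank $d$. For $0\le i<d$ let $P_{d-i}\in X$ be the point defined by $(t_1,\dots,t_i)$. On any compactification of $X$, these points and the center $P_0$ of $v$ form a Parshin chain dominated by $v$. Thus (v) fails.

\smallskip
This proves the first assertion. The implications (vi)$\Rightarrow$(ii)$\Rightarrow$(vii) hold by definition, so it remains to deduce (vi) under each of the two extra hypotheses. Suppose that (vi) fails, and let $w$ be a $\sigma$-inertial $S$-valuation on $L$.

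\smallskip
{\em Regular models: {\rm (ii)} fails.} Let $M$ be a regular proper model of $L^\sigma$ and let $M'$ be its normalization in $L$. Then $M'\to M$ is not \'etale at the center $z$ of $w$. By purity it is not \'etale at some point $\eta$ of codimension one which specializes to $z$. The inertia group of $\eta$ is nontrivial, so it is $\langle\sigma\rangle$. If $k(\eta)$ has characteristic $p$, the divisorial valuation $w_\eta$ is $\sigma$-inertial. If not, $p$ is a nonzero function on $\overline{\{\eta\}}$ which vanishes at $z$, so it vanishes along a prime divisor of the normalization of $\overline{\{\eta\}}$. If $u$ is the valuation of that divisor, $w_\eta\circ u$ is $\sigma$-inertial. In both cases $(*)$ fails, and with it (ii).

\smallskip
{\em Normal crossings: {\rm (vii)} fails.} Let $z$ be the center of $w$ on the normalization of $\bar X$ in $L$, and let $A$ be the strict henselization of $\bar X$ at the image of $z$. The inertia group of $z$ is the Galois group of a connected component of the pull-back of $Y$ to $X\times_{\bar X}\Spec A$. If (vii) held, its order would be prime to $p=\operatorname{char}k(z)$ by Abhyankar's lemma. But it contains $\sigma$.
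\end{proof}

\section{Valuation-tameness without regular models}

The following lemma is the blow-up argument of Koll\'ar and Szab\'o \cite{KoSz}, phrased for valuations.

\begin{lemma}\label{flag}
Let $\tau$ be an $S$-automorphism of $p$-power order of a function field $F$. If $F$ has a $\tau$-inertial regular local model $(B,\m)$ of dimension $r$, then some composite of $r$ divisorial valuations on $F$ is $\tau$-inertial.
\end{lemma}

\begin{proof}
For $r=0$ take the trivial valuation. For $r>0$ the $\m$-adic valuation $w$ is divisorial and $\tau$-stable, and $Fw$ is the function field of $\mathbb P(\m/\m^2)$. The action of $\tau$ on $\m/\m^2$ is linear over $B/\m$ and unipotent, so it fixes a rational point of this projective space. The local ring at that point is a $\tau$-inertial regular local model of $Fw$ of dimension $r-1$. Apply induction to it and compose with $w$.
\end{proof}

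\begin{theorem}\label{uncond}
If $S$ is of finite type over an excellent scheme of dimension at most two, conditions {\rm (i)--(vi)} of Theorem~\ref{main} are equivalent for every \'etale covering of regular schemes in $\Sch(S)$.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{main}. Given a $\sigma$-inertial $S$-valuation $w$ on $L$, we have to contradict $(*)$. By de Jong's theorem on Galois alterations \cite[5.13 and 5.15]{dJ}, there are a finite normal extension $F|K$ containing $L$ and a regular proper model $Z$ of $F$ on which $\Aut(F|K)$ acts. Extend $w$ to a valuation $w'$ on $F$. The inertia group of $w'$ maps onto that of $w$, so $w'$ is $\tau$-inertial for some lift $\tau$ of $\sigma$ of $p$-power order. The local ring of $Z$ at the center of $w'$ is $\tau$-inertial, and its dimension $r$ is positive since $\tau\ne1$. Lemma~\ref{flag} gives a $\tau$-inertial composite of $r$ divisorial valuations on $F$. By Corollary~\ref{divisorial}\,(i), its restriction to $L$ is a $\sigma$-inertial composite of $r$ divisorial valuations.
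\end{proof}

\end{document}
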